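\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\MGS}{\textsc{Minimum Geodetic Set}}
\newcommand{\gn}{\operatorname{gn}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\title{Tight complexity bounds for geodetic sets\\ on interval and chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MGS{} asks for a smallest set of vertices such that the shortest paths between them cover the whole graph. Chakraborty, Das, Foucaud, Gahlawat and Lajou solved it in time $2^{2^{O(w)}}n$ on chordal graphs of treewidth $w$, and proved it NP-hard on $K_{1,5}$-free interval graphs. We bring both results to their optimal form. For chordal graphs, we give an algorithm running in time $2^{O(2^w/\sqrt w)}n$. For interval graphs, we prove NP-hardness in the $K_{1,4}$-free case, the $K_{1,3}$-free case being polynomial, and we solve the $K_{1,t}$-free case in time $2^{O(\sqrt{tn})}$. Under the Exponential Time Hypothesis, both exponents are optimal up to a constant factor, and general interval graphs require time $2^{\Omega(n)}$. We also show that on interval graphs the problem is APX-complete, and W[1]-hard when parameterized by the solution size.
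\end{abstract}

\section{Introduction}

Given vertices $u$ and $v$ of a graph $G$, we write $I(u,v)$ for the set of vertices that appear on at least one shortest $u$--$v$ path. A set $S\subseteq V(G)$ \emph{covers} the vertices of $I(S)=\bigcup_{u,v\in S}I(u,v)$, and it is \emph{geodetic} when $I(S)=V(G)$. The least size of such a set is the \emph{geodetic number} $\gn(G)$, and \MGS{}~\cite{HLT} is the task of finding a geodetic set of that size. This paper determines how hard this task is on chordal graphs and on interval graphs.

The problem is NP-hard on chordal graphs~\cite{DK,DPRS}. It becomes polynomial on split graphs~\cite{DK,DPRS}, well-partitioned chordal graphs~\cite{AJKL} and proper interval graphs~\cite{Ekim}. On general graphs, it is W[1]-hard for solution size, pathwidth and feedback vertex set number together~\cite{KK}, it remains NP-hard for constant pathwidth~\cite{Tale}, and it is NP-hard to approximate within $o(\log n)$~\cite{CFGGR}. Foucaud et al.~\cite{Foucaud} showed that the Exponential Time Hypothesis (ETH) excludes running time $2^{2^{o(w)}}n^{O(1)}$ on graphs of treewidth $w$ and bounded diameter.

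The work closest to ours is that of Chakraborty, Das, Foucaud, Gahlawat and Lajou~\cite{source}, which has two main theorems. The first solves the problem in time $2^{2^{O(w)}}n$ on chordal graphs, and in time $2^{O(w)}n$ on interval graphs. The second proves NP-hardness for $K_{1,5}$-free interval graphs, that is, those with no induced $K_{1,5}$. Their reduction excludes time $2^{o(\sqrt n)}$ under the ETH. They ask whether a matching subexponential algorithm exists, whether the problem is FPT in the geodetic number, and whether it has a constant-factor approximation, on interval or on chordal graphs.

\medskip\noindent\textbf{Our results.} We first find the correct dependence on treewidth for chordal graphs.

\begin{theorem}\label{thm:chordal}
On chordal graphs of order $n$ and treewidth $w$, \MGS{} has an algorithm with running time $2^{O(2^w/\sqrt w)}n$. Unless the ETH fails, it has none with running time $2^{o(2^w/\sqrt w)}n^{O(1)}$, even on chordal graphs of diameter at most~$4$.
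\end{theorem}

As in~\cite{source}, the algorithm records the subsets of a bag that are nearest to the solution vertices. Our saving comes from observing that only the closure of this family under unions matters. The lower bound uses the Sperner family technique of~\cite{Foucaud}, with gadgets that keep the graph chordal and add only a constant to the size of the separator.

For interval graphs, we obtain the complexity for every size of forbidden star.

\begin{theorem}\label{thm:interval}
The following hold for \MGS{} on interval graphs of order $n$.
\begin{enumerate}
\item It is NP-hard, and even APX-hard, on $K_{1,4}$-free interval graphs.
\item It can be solved in time $2^{O(\sqrt{tn})}$ on $K_{1,t}$-free interval graphs, where the hidden constant does not depend on $t$.
\item Unless the ETH fails, there is a constant $c>0$ such that it cannot be solved in time $O(2^{c\sqrt{tn}})$ on $K_{1,t}$-free interval graphs for any $t\ge4$, nor in time $O(2^{cn})$ on interval graphs of diameter at most~$14$.
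\end{enumerate}
\end{theorem}

The $K_{1,3}$-free interval graphs are the proper ones, so (a) and~\cite{Ekim} give a dichotomy: the problem is polynomial for $t\le3$ and NP-hard for $t\ge4$. By (b), the $2^{o(\sqrt n)}$ bound of~\cite{source} is tight for the $K_{1,5}$-free graphs on which it was proved. By (c), there is no subexponential algorithm for all interval graphs, and hence none for chordal graphs.

The same tools answer the other two questions of~\cite{source} for interval graphs.

\begin{theorem}\label{thm:more}
\leavevmode
\begin{enumerate}
\item Parameterized by the geodetic number, \MGS{} is W[1]-hard on $K_{1,4}$-free interval graphs, and hence on chordal graphs.
\item On interval graphs, \MGS{} has a polynomial-time $15$-approximation algorithm, and is therefore APX-complete.
\end{enumerate}
\end{theorem}

Our results on interval graphs build on the idea, due to~\cite{source}, that solution vertices act at a distance along parallel \emph{tracks}. We turn this idea into an exact description of the covered vertices (Lemma~\ref{lem:tracks}), from which both the algorithms and the reductions follow.

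\medskip\noindent\textbf{Structure of the paper.} Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:chordal} proves Theorem~\ref{thm:chordal}. The algorithms for interval graphs are in Section~\ref{sec:algo} and the reductions are in Section~\ref{sec:hard}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Since components can be treated separately, all inputs are connected and have at least two vertices. We write $d(u,v)$ for distance and $d(u,X)=\min_{x\in X}d(u,x)$. A vertex is \emph{simplicial} if its neighbours form a clique. Such a vertex is never internal to a shortest path, so it belongs to every geodetic set. In a rooted tree, each node counts as its own ancestor and descendant.

A chordal graph of treewidth $w$ has a tree decomposition $(T,\beta)$ with $O(n)$ nodes and maximum degree at most $3$, in which each bag $\beta(i)$ is a clique of size at most $w+1$ and adjacent bags intersect. It is obtained in time $w^{O(1)}n$ from a clique tree by duplicating nodes of large degree. We also use the following facts.

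\begin{enumerate}[label=(F\arabic*)]
\item\label{f:alek} The number $\alpha(k)$ of families of subsets of a $k$-element set that are closed under intersection satisfies $\log_2\alpha(k)\sim\binom{k}{\lfloor k/2\rfloor}$~\cite{Alekseev}. By complementation, $\alpha(k)$ also counts the families closed under union.
\item\label{f:sat} Under the ETH, satisfiability cannot be decided in time $2^{o(m)}$ for CNF formulas with $m$ variables and clauses in total, at most three literals per clause, and at most three occurrences per variable~\cite{IPZ,Tovey}.
\item\label{f:vc} \textsc{Vertex Cover} on graphs of maximum degree $3$ is APX-hard~\cite{AK}. Under the ETH, there is $c_0>0$ such that it cannot be solved in time $O(2^{c_0m})$ on such graphs of order $m$~\cite{IPZ,JS}.
\item\label{f:clique} \textsc{Clique} is W[1]-hard parameterized by the size of the clique~\cite{book}.
\end{enumerate}

\section{Tight Bounds for Chordal Graphs}\label{sec:chordal}

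\subsection{Geodetic sets and projections on cliques}

For a nonempty clique $X$, let $\pi_X(u)$ be the set of vertices of $X$ nearest to $u$. In the language of~\cite{source}, $u$ is \emph{close} to this set. The other vertices of $X$ are at distance $d(u,X)+1$ from $u$.

Fix $(T,\beta)$ as in Section~\ref{sec:prelim} and a set $S\subseteq V(G)$. For adjacent nodes $i,j$, let $X_{ij}=\beta(i)\cap\beta(j)$, and let $V_{ij}$ be the union of the bags in the component of $T-ij$ containing $i$. Every path from $V_{ij}$ to $V_{ji}$ meets $X_{ij}$. For a family $\mathcal A$ of sets, let $\langle\mathcal A\rangle$ consist of the unions of its nonempty subfamilies. Define
\[
\F_{ij}=\big\langle\{\pi_{X_{ij}}(u):u\in S\cap V_{ij}\}\big\rangle,
\qquad U_{ij}=\bigcup_{A\in\F_{ij}}A .
\]

\begin{lemma}\label{lem:edge}
A vertex $v\notin S$ is covered by $S$ if and only if $v\in U_{ij}\cap U_{ji}$ for some edge $ij$ of $T$.
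\end{lemma}

\begin{proof}
Suppose that $v\in\pi_{X_{ij}}(u)\cap\pi_{X_{ij}}(u')$ with $u\in V_{ij}$ and $u'\in V_{ji}$. Every $u$--$u'$ path meets $X_{ij}$, so it has length at least $d(u,v)+d(v,u')$. Thus $v\in I(u,u')$.

Conversely, let $v\in I(u,u')$ with $u,u'\in S$. The sets $P=I(u,v)\setminus\{v\}$ and $P'=I(u',v)\setminus\{v\}$ induce connected graphs. For $x\in P$ and $x'\in P'$ we have $d(x,x')\ge d(u,u')-d(u,x)-d(x',u')\ge2$. As bags are cliques, the bags meeting $P$ and those meeting $P'$ form two disjoint subtrees of $T$. Take an edge $ij$ of the path joining them, with $i$ on the side of $P$. Then $u\in V_{ij}$, $u'\in V_{ji}$, and $X_{ij}$ avoids $P\cup P'$. Since $v$ has neighbours in both $P$ and $P'$, we have $v\in X_{ij}$. A vertex of $X_{ij}$ nearer to $u$ than $v$ would be adjacent to $v$ and so would lie in $P$. Hence $v\in\pi_{X_{ij}}(u)$, and likewise $v\in\pi_{X_{ij}}(u')$.
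\end{proof}

For a nonempty $A\subseteq\beta(i)$, let $\phi_{ij}(A)=A\cap X_{ij}$ if this set is nonempty, and $\phi_{ij}(A)=X_{ij}$ otherwise.

\begin{lemma}\label{lem:rec}
For adjacent nodes $i,j$, with $k$ ranging over the neighbours of $i$ other than $j$,
\begin{equation}\label{eq:rec}
\F_{ij}=\Big\langle\{\phi_{ij}(\{u\}):u\in S\cap\beta(i)\}\cup\bigcup_k\{\phi_{ij}(A):A\in\F_{ki}\}\Big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta(i)$ is a clique, $\pi_{X_{ij}}(u)=\phi_{ij}(\pi_{\beta(i)}(u))$ for every vertex $u$. The set $V_{ij}$ is the union of $\beta(i)$ and the sets $V_{ki}$. If $u\in\beta(i)$, then $\pi_{\beta(i)}(u)=\{u\}$. If $u\in V_{ki}$, then $\pi_{\beta(i)}(u)=\pi_{X_{ki}}(u)$, because every path from $u$ to $\beta(i)$ meets $X_{ki}$. So \eqref{eq:rec} holds when $A$ ranges only over the sets $\pi_{X_{ki}}(u)$ that generate $\F_{ki}$. Allowing their unions adds nothing, since $\phi_{ij}(A\cup A')$ is always one of $\phi_{ij}(A)$, $\phi_{ij}(A')$ and $\phi_{ij}(A)\cup\phi_{ij}(A')$.
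\end{proof}

\subsection{The algorithm}

Root $T$ at a leaf. The \emph{top} of a vertex is the highest node whose bag contains it. A \emph{label} of a node $i$ consists of two sets $S_i,C_i\subseteq\beta(i)$ and, for each neighbour $j$, two union-closed families $\F_{ij},\F_{ji}$ of nonempty subsets of $X_{ij}$. These families define $U_{ij}$ and $U_{ji}$ as above. A labelling of $T$ is \emph{valid} if the following hold at every node $i$.
\begin{enumerate}
\item For each child $j$, we have $S_i\cap X_{ij}=S_j\cap X_{ij}$, and the labels of $i$ and $j$ agree on $\F_{ij}$ and $\F_{ji}$.
\item Equation \eqref{eq:rec} holds for each neighbour $j$, with $S_i$ in place of $S\cap\beta(i)$.
\item $C_i=S_i\cup\bigcup_j\big((U_{ij}\cap U_{ji})\cup(C_j\cap\beta(i))\big)$, where $j$ ranges over the children of $i$.
\item Every vertex with top $i$ belongs to $C_i$.
\end{enumerate}

By (a), the sets $S_i$ are the traces of a single set $S$. By (b), Lemma~\ref{lem:rec} and induction on the size of the component of $T-ij$ containing $i$, the families are those defined by $S$. Given (c), condition (d) says that every vertex lies in $S$ or in some $U_{ij}\cap U_{ji}$. By Lemma~\ref{lem:edge}, valid labellings therefore correspond exactly to geodetic sets. Charging each vertex of $S$ to its top writes $|S|$ as a sum of costs of labels.

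By \ref{f:alek}, a node has at most $\Lambda=4^{w+1}\alpha(w+1)^6=2^{O(2^w/\sqrt w)}$ labels. The union-closed families can be listed in time $\Lambda^{O(1)}$, by starting from the empty family and repeatedly adding one set and closing under unions. Each condition involves only a node and its at most two children. Hence bottom-up dynamic programming finds a cheapest valid labelling in time $\Lambda^{O(1)}n$. This proves the first part of Theorem~\ref{thm:chordal}.

\subsection{The lower bound}

Let $B$ and $C$ be disjoint nonempty sets whose union is a clique. The \emph{test gadget} $T(B,C)$ has four new vertices $a,b,c,f$ and the edges $ab,ac,bc,bf,cf$. In addition, $a$ is adjacent to all of $B\cup C$ and $b$ to all of $C$. The vertex $f$ is simplicial. A vertex $u$ outside the gadget \emph{passes} the test if $d(u,B)<d(u,C)$.

\begin{lemma}\label{lem:test}
If $u$ passes the test, then $I(u,f)$ contains $a,b,c$ and $\pi_B(u)$. Every geodetic set contains $a$, or $c$, or a vertex that passes the test.
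\end{lemma}

\begin{proof}
For $u$ outside the gadget, $d(u,a)=1+d(u,B\cup C)$ and $d(u,b)=1+\min\{d(u,C),d(u,a)\}$. So $u$ passes exactly when $d(u,a)<d(u,b)$. In that case $d(u,b)=d(u,c)=d(u,a)+1$ and $d(u,f)=d(u,a)+2$, which gives the first claim.

A shortest path with $c$ as an internal vertex uses $a,c,f$ consecutively and ends at $f$. Its other end $u$ satisfies $d(u,f)=d(u,a)+2$, and thus $d(u,a)<d(u,b)$. So $u=a$ or $u$ passes.
\end{proof}

\noindent\textbf{Construction.} Take a formula $\Phi$ as in \ref{f:sat}. Let $\ell\ge2$ be least with $\binom{\ell}{\lfloor\ell/2\rfloor}\ge m$, and let $Q$ be a set of size $\ell$. Give the variables $\xi$ and the clauses $\Gamma$ pairwise distinct subsets $Q_\xi,Q_\Gamma\subseteq Q$ of size $\lfloor\ell/2\rfloor$. Let $O$ be the set of occurrences of variables in clauses, and give the occurrences $e$ of each variable distinct numbers $\iota(e)\in\{1,2,3\}$. For an occurrence $e$ of $\xi$ in $\Gamma$, put
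\[
A_e^1=Q_\Gamma,\qquad A_e^0=Q_\xi\cup\{\iota(e)\}.
\]
Let $\mathcal Z$ consist of the sets $Q_\Gamma$, and of the sets $Q_\xi\cup\{\iota(e),\iota(e')\}$ where $e$ is a positive and $e'$ a negative occurrence of $\xi$. Among the sets $A_e^i$, a set $Q_\Gamma$ contains only the $A_e^1$ with $e$ in $\Gamma$. A set $Q_\xi\cup\{\iota(e),\iota(e')\}$ contains only $A_e^0$ and $A_{e'}^0$. Read the choice of $A_e^1$ as declaring the literal at $e$ true. Then:
\begin{quote}
$(\ast)$ $\Phi$ is satisfiable if and only if one can choose one of $A_e^0,A_e^1$ for each $e\in O$ so that every $Z\in\mathcal Z$ contains a chosen set.
\end{quote}

The graph $G$ has a clique $X=Q\cup\{1,2,3,z\}$, two nonadjacent vertices $s_1,s_2$ adjacent to all of $X$, and a gadget $T(Z,X\setminus Z)$ for each $Z\in\mathcal Z$. For each $e\in O$, it also has a set $W_e$ made of:
\begin{itemize}
\item a vertex $y_e$ adjacent to all of $X$, and the gadget $T(\{y_e\},\{z\})$;
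\item for $i\in\{0,1\}$, a triangle $u_e^i,g_e^i,h_e^i$, in which the \emph{selector} $u_e^i$ is also adjacent to $A_e^i\cup\{y_e\}$, and $g_e^i$ is also adjacent to $A_e^i\cup\{y_e,z\}$.
\end{itemize}

Delete $f,c,b,a$ in each gadget, then $h_e^i,u_e^i,g_e^i$ in each triangle, then all $y_e$, then $s_1,s_2$, and finally $X$. Each vertex is simplicial and has at most $|X|+1$ neighbours when it is deleted. So $G$ is chordal and $w\le\ell+5$. Every vertex is within distance $2$ of $z$, so the diameter is at most $4$. Let $S_0$ consist of $s_1,s_2$, all vertices $h_e^i$, and the vertex $f$ of each gadget. All of these are simplicial.

\begin{lemma}\label{lem:chordal-red}
$\Phi$ is satisfiable if and only if $\gn(G)\le|S_0|+|O|$.
\end{lemma}

\begin{proof}
A vertex outside $T(Z,X\setminus Z)$ passes this test exactly when its projection on $X$ is contained in $Z$. Also $\pi_X(u_e^i)=A_e^i$.

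Given a choice as in $(\ast)$, add the corresponding selectors to $S_0$. We have $X\subseteq I(s_1,s_2)$ and $u_e^i,g_e^i\in I(h_e^i,s_1)$. The selector chosen for $e$ passes $T(\{y_e\},\{z\})$, and each $T(Z,X\setminus Z)$ is passed by some chosen selector. By Lemma~\ref{lem:test}, all gadgets and all vertices $y_e$ are covered.

Conversely, let $S$ be geodetic with $|S|\le|S_0|+|O|$, so that $S_0\subseteq S$. A vertex $u\notin W_e$ satisfies $d(u,y_e)\ge d(u,X)+1\ge d(u,z)$, and $d(h_e^i,y_e)=d(h_e^i,z)=2$. None of these vertices passes $T(\{y_e\},\{z\})$, so $S$ meets $W_e\setminus S_0$ by Lemma~\ref{lem:test}. Hence $S\setminus S_0$ has exactly one vertex in each $W_e$, and no other vertex.

By Lemma~\ref{lem:test} again, for each $Z\in\mathcal Z$ some $u\in S$ has $\pi_X(u)\subseteq Z$. Here $u\notin X$ and $z\notin\pi_X(u)$. A vertex outside $X$ that is not a selector is either adjacent to $z$, or is at distance $2$ from $z$ and has no neighbour in $X$. In both cases its projection contains $z$. So $u$ is a selector $u_e^i$ with $A_e^i\subseteq Z$. As $S$ has at most one selector for each $e$, $(\ast)$ applies.
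\end{proof}

The graph has $O(m)$ vertices, and $2^w/\sqrt w=O\big(\binom{\ell}{\lfloor\ell/2\rfloor}\big)=O(m)$ by the minimality of $\ell$. Together with \ref{f:sat}, this completes the proof of Theorem~\ref{thm:chordal}.

\section{Algorithms for Interval Graphs}\label{sec:algo}

\subsection{Geodetic sets and tracks}

We identify each vertex $v$ with a closed interval $[l(v),r(v)]$ with integer ends. The union of these intervals is $[0,N]$, and the integers in $[0,N]$ are called \emph{points}. For a point $p$, let
\[
R(p)=\max\{r(v):p\in v\},\qquad L(p)=\min\{l(v):p\in v\}.
\]
Both maps are nondecreasing. For points $p,p'$ we have
\begin{equation}\label{eq:galois}
p'\le R(p)\iff L(p')\le p .
\end{equation}
Indeed, both sides hold if $p'\le p$, and otherwise both say that some vertex contains $p$ and $p'$.

The \emph{right track} of $p$ is $\{p,R(p),R^2(p),\dots\}$, and its \emph{left track} is $\{p,L(p),L^2(p),\dots\}$. The right track of a vertex $u$ is that of $r(u)$, and the left track of $u$ is that of $l(u)$. A \emph{witness} for $S$ is an interval $[a,b]$ with $a<b$, where $a$ is on the right track of some vertex of $S$ and $b$ is on the left track of some vertex of $S$.

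\begin{lemma}\label{lem:tracks}
A vertex $v\notin S$ is covered by $S$ if and only if it contains a witness for $S$.
\end{lemma}

\begin{proof}
By induction, the union of the vertices within distance $i$ of $u$ is $[L^i(l(u)),R^i(r(u))]$. So $d(u,v)\le i+1$ if and only if $v$ meets this interval. Let $r(u)<l(u')$, and put $a_i=R^i(r(u))$ and $b_j=L^j(l(u'))$. Applying \eqref{eq:galois} $j$ times gives
\begin{equation}\label{eq:cross}
a_i<b_j\iff a_{i+j}<l(u')\iff d(u,u')\ge i+j+2 .
\end{equation}

Suppose that $v\in I(u,u')$ with $u,u'\in S$. Then $u$ and $u'$ are disjoint, say $r(u)<l(u')$. Write $d(u,v)=i+1$ and $d(v,u')=j+1$. Then $l(v)\le a_i$ and $b_j\le r(v)$, and $a_i<b_j$ by \eqref{eq:cross}.

Conversely, let $v$ contain a witness $[a_i,b_j]$ given by $u,u'\in S$. Then $r(u)\le a_i<b_j\le l(u')$, $d(u,v)\le i+1$ and $d(v,u')\le j+1$. By \eqref{eq:cross}, $v\in I(u,u')$.
\end{proof}

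For the rest of this section, the points are the maximal cliques of $G$ in a consecutive order. Thus there are at most $n$ points, and $[0,0]$ and $[N,N]$ are vertices. Put $p_0=0$ and $p_{i+1}=R(p_i)$, and let $h$ be least with $p_h=N$.

\subsection{The subexponential algorithm}

Let $G$ be $K_{1,t}$-free. Partition the points into the \emph{levels} $B_0=\{0\}$ and $B_i=(p_{i-1},p_i]$ for $1\le i\le h$. Each level is contained in some vertex. If $l(v)\in B_i$, then $r(v)\le R(p_i)=p_{i+1}$. So each vertex meets one level or two consecutive levels, and no track skips a level.

\begin{lemma}\label{lem:sparse}
Every geodetic set $S$ has a family $\mathcal W$ of witnesses such that each vertex outside $S$ contains a member of $\mathcal W$, and at most $3t$ members meet any one level.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tracks}, each vertex outside $S$ contains an inclusion-minimal witness. Let $\mathcal W$ be a minimal family of such witnesses with the first property. List its members $[a_1,b_1],[a_2,b_2],\dots$ from left to right. We have $b_i\le a_{i+1}$, as otherwise $[a_{i+1},b_i]$ would be a smaller witness.

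By the minimality of $\mathcal W$, some vertex $v_i$ contains $[a_i,b_i]$ and no other member. For $j\ge i+3$ we get $r(v_i)<b_{i+1}\le a_{j-1}<l(v_j)$. If more than $3t$ members met a level, a vertex containing that level would therefore have $t$ pairwise disjoint neighbours.
\end{proof}

We arrange the indices $0,\dots,h$ in a binary search tree, as follows. In a range of $k$ consecutive indices, at least $k/3$ indices leave at most $2k/3$ indices on each side. Among them, take as the root an index $c$ with $|B_c|$ smallest, and recurse on the two sides. If $k_c$ is the number of descendants of $c$, then
\[
|B_c|\le 3n/k_c,\qquad\text{and}\qquad k_{c'}\le 2k_c/3\ \text{ for each child $c'$ of $c$.}
\]
Every range of consecutive indices has a member that is an ancestor of the whole range. The \emph{home} of a vertex $v$ is the deepest index of a level that meets $v$. It is a descendant of every index whose level meets $v$.

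A \emph{portal} is a point together with a direction, right or left. Its track is the track of the point in that direction. A vertex \emph{serves} a portal if the point lies on the track of the vertex in that direction. A set $\Pi$ of portals \emph{certifies} $v$ if $v$ contains points $a<b$, with $a$ on the track of a right portal of $\Pi$ and $b$ on the track of a left portal of $\Pi$. A set of at most $6tk_c$ portals whose points lie in $B_c$ is \emph{admissible} for $c$.

\begin{lemma}\label{lem:portals}
A set $S$ is geodetic if and only if one can choose an admissible set $\Pi_c$ for each node $c$ so that:
\begin{enumerate}
\item each portal of $\Pi_c$ is served by a vertex of $S$ whose home is a descendant of $c$;
\item each $v\notin S$ is certified by the union of the sets $\Pi_c$ over the ancestors $c$ of its home.
\end{enumerate}
\end{lemma}

\begin{proof}
The track of a portal is contained in the track of any vertex serving it, so the conditions are sufficient by Lemma~\ref{lem:tracks}.

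Conversely, take $\mathcal W$ from Lemma~\ref{lem:sparse}. For each $[a,b]\in\mathcal W$, choose $u\in S$ with $a$ on its right track, say $r(u)\in B_i$ and $a\in B_j$. Let $c\in\{i,\dots,j\}$ be an ancestor of this whole range. Put into $\Pi_c$, as a right portal, the first point of the track of $u$ that lies in $B_c$. This portal is served by $u$, and its track contains $a$. The home of $u$ and the home of every vertex containing $a$ are descendants of $c$. Treat $b$ symmetrically. Then (a) and (b) hold.

A member of $\mathcal W$ contributes to $\Pi_c$ only if it meets one of the $k_c$ levels in the subtree of $c$, and it contributes at most two portals. So $|\Pi_c|\le6tk_c$.
\end{proof}

A \emph{context} at $c$ is a union of admissible sets, one for each proper ancestor of $c$.

\begin{lemma}\label{lem:count}
Along any path from the root, there are $2^{O(\sqrt{tn})}$ ways to choose an admissible set for every node, and the union of the chosen sets has size $O(\sqrt{tn})$.
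\end{lemma}

\begin{proof}
Let $W=6\sqrt{tn}$ and $\lambda_c=k_c\sqrt{t/n}$. An admissible set for $c$ consists of at most $W\lambda_c$ portals, taken from at most $6n/k_c=W/\lambda_c$ candidates. If $\lambda_c\ge1$, there are at most $2^{W/\lambda_c}$ such sets. If $\lambda_c<1$, there are at most $(e/\lambda_c^2)^{W\lambda_c}=2^{O(W\sqrt{\lambda_c})}$. So both the size of an admissible set and the logarithm of their number are $O(W\min\{\sqrt{\lambda_c},1/\lambda_c\})$. Each step down the path multiplies $\lambda_c$ by at most $2/3$. These bounds therefore form two geometrically dominated series, with sum $O(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}(b)]
Let $\Pi$ be a context at $c$ and let $D\subseteq\Pi$. Define $f(c,\Pi,D)$ as the least size of a set $S$ of vertices with homes in the subtree of $c$ such that:
\begin{itemize}
\item each portal of $D$ is served by a vertex of $S$;
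\item $\Pi$ extends by admissible sets for the nodes of the subtree, so that Lemma~\ref{lem:portals}(a) holds for these nodes and Lemma~\ref{lem:portals}(b) holds for the vertices with homes in the subtree.
\end{itemize}
The value is $\infty$ if no such set exists. By Lemma~\ref{lem:portals}, $\gn(G)$ is the value at the root with $\Pi=D=\emptyset$.

Let $c_1,c_2$ be the children of $c$. Sorting the portals according to the home of a vertex that serves them gives
\[
f(c,\Pi,D)=\min\big(f_0(c,\Pi',D_0)+f(c_1,\Pi',D_1)+f(c_2,\Pi',D_2)\big).
\]
The minimum is over all admissible $\Pi_c$, with $\Pi'=\Pi\cup\Pi_c$, and all partitions $(D_0,D_1,D_2)$ of $D\cup\Pi_c$. A missing child receives the empty part and contributes $0$.

Here $f_0(c,\Pi',D_0)$ is the least size of a set of vertices with home $c$ that serves every portal of $D_0$ and includes every vertex with home $c$ not certified by $\Pi'$. Computing it is a set cover problem on a subset of $D_0$, which takes time $2^{|D_0|}n^{O(1)}$. By Lemma~\ref{lem:count}, all values, and an optimal set, are found in time $2^{O(\sqrt{tn})}$.
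\end{proof}

\subsection{The approximation algorithm}

Given weights $z_u\ge0$ on the vertices and an interval $J$ of points, let $z^R(J)$ be the total weight of the vertices whose right track meets $J$. Define $z^L(J)$ in the same way for left tracks, and let $|z|=\sum_uz_u$. The next lemma adapts the folklore construction of $\varepsilon$-nets for three-sided rectangles.

\begin{lemma}\label{lem:net}
For $\varepsilon>0$, one can find in polynomial time a set $S'$ of at most $2|z|/\varepsilon$ vertices such that every interval $J$ with $z^R(J)\ge\varepsilon$ meets the right track of a vertex of $S'\cup\{[0,0]\}$.
\end{lemma}

\begin{proof}
Form a tree whose \emph{layer} $i$, for $0\le i\le h$, consists of the nodes $(i,p)$ with $p_i\le p\le p_{i+1}$. The root is $(h,N)$, and the parent of any other node $(i,p)$ is $(i+1,R(p))$. Order siblings by their points. Since $R$ is nondecreasing, a preorder traversal visits each layer in the order of its points. Assign to each vertex $u$ a node of the form $(i,r(u))$, and call $i$ the layer of $u$. The right track of $u$ is then the set of points on the path from this node to the root.

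List the vertices in the preorder of their nodes, and lay them end to end on a line as segments of lengths $z_u$. Cut the line into blocks of length $\varepsilon/2$. For each full block, put into $S'$ a vertex of least layer among those that overlap the block in positive length.

If $J$ contains some $p_i$, it meets the track of $[0,0]$. Otherwise its points occur in a single layer $i$, and a track meets $J$ exactly when its node descends from $\{i\}\times J$. The corresponding vertices are the vertices of layer at most $i$ in some contiguous part of the list. This part consists of full blocks and at most two pieces shorter than $\varepsilon/2$. As $z^R(J)\ge\varepsilon$, one of its full blocks overlaps a vertex of layer at most $i$. The track of the vertex chosen for that block meets $J$.
\end{proof}

\begin{proof}[Proof of the approximation ratio in Theorem~\ref{thm:more}(b)]
Consider the linear program with nonnegative variables $z_v$ and $\mu_{v,p}$, for $l(v)\le p<r(v)$, that minimizes $|z|$ subject to
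\[
z_v+\sum_{p'}\mu_{v,p'}\ge1,\quad
\sum_{p'\le p}\mu_{v,p'}\le z^R([l(v),p]),\quad
\sum_{p'\ge p}\mu_{v,p'}\le z^L([p+1,r(v)])
\]
for all such $v$ and $p$, the first constraint being imposed for every vertex $v$. A geodetic set $S$ gives a solution: let $z$ be its indicator, and for each $v\notin S$ set $\mu_{v,a}=1$ for one witness $[a,b]\subseteq v$. So an optimal solution has $|z|\le\gn(G)$.

Let $S_0=\{v:z_v\ge1/4\}$, which contains $[0,0]$ and $[N,N]$. For $v\notin S_0$, let $p$ be least with $\sum_{p'\le p}\mu_{v,p'}\ge3/8$. Then also $\sum_{p'\ge p}\mu_{v,p'}\ge3/8$. Hence $z^R([l(v),p])\ge3/8$ and $z^L([p+1,r(v)])\ge3/8$.

Add to $S_0$ the sets given by Lemma~\ref{lem:net} and by its mirror image, with $\varepsilon=3/8$. Every $v\notin S_0$ now contains a witness. The resulting set is geodetic and has size at most $(4+32/3)|z|<15\gn(G)$.
\end{proof}

\section{Hardness for Interval Graphs}\label{sec:hard}

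\subsection{Overview of the reduction}

A \emph{two-order instance} consists of a set $P$ of size $q$, two bijections $x,y\colon P\to\{1,\dots,q\}$, and two families $\X,\Y$ of nonempty intervals of $\{1,\dots,q\}$. A set $H\subseteq P$ is \emph{hitting} if $x(H)$ meets every member of $\X$ and $y(H)$ meets every member of $\Y$. This is the problem of hitting axis-parallel slabs by points. Its hardness is known in several forms~\cite{AGM,BM,CG,DFRS}, and we derive below the two forms that we need.

We fill the line with all intervals of one length $M$, so that tracks become arithmetic progressions. Each element $p$ is represented by a single interval, whose right track encodes $x(p)$ and whose left track encodes $y(p)$. The members of $\X$ are checked to the right of these intervals, and the members of $\Y$ to their left.

\subsection{Construction of the frame and the gadgets}

Let $M=4q+2$. Every integer is congruent modulo $M$ to a unique \emph{offset} $o\in[-2q,2q+1]$, and its \emph{slot} is $\lfloor o/2\rfloor\in[-q,q]$. We use the following intervals of offsets, called \emph{patterns}.
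\begin{itemize}
\item The \emph{link} of $p\in P$ is $[1-2y(p),2x(p)]$. Its ends have slots $-y(p)$ and $x(p)$.
\item The \emph{$x$-test} of $[i,j]\in\X$ is $[2i,2j+1]$, the union of the slots $i,\dots,j$.
\item The \emph{$y$-test} of $[i,j]\in\Y$ is $[-2j,1-2i]$, the union of the slots $-j,\dots,-i$.
\item For $1\le i\le q$, the \emph{right stopper} is $[2i+1,2i+1]$ and the \emph{left stopper} is $[-2i,-2i]$.
\end{itemize}

A \emph{round} is a collection of patterns. Given a sequence of $\rho$ rounds, put $N=(2\rho+2)M+1$ and form the interval graph with the following vertices:
\begin{itemize}
\item the patterns of the $j$th round translated by $2jM$, for $1\le j\le\rho$;
\item the \emph{frame intervals} $[i,i+M]$, for $0\le i\le N-M$;
\item the two \emph{markers} $[0,0]$ and $[N,N]$.
\end{itemize}
Markers and stoppers are simplicial. The markers lie in slot $0$, and the two ends of a frame interval have the same slot. The reflection $i\mapsto N-i$ negates slots and exchanges the roles of $x$ and $y$, so we argue only for $x$-tests.

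No vertex is longer than $M$, so $R(p)=\min\{p+M,N\}$ and $L(p)=\max\{p-M,0\}$. Hence, apart from the points $0$ and $N$, \emph{all points of a track have the same offset}.

\begin{lemma}\label{lem:frame}
The two markers cover all frame intervals and all links. If every round has at most $t-3$ patterns, then the graph is $K_{1,t}$-free.
\end{lemma}

\begin{proof}
The right track of $[0,0]$ contains all points of offset $0$, and the left track of $[N,N]$ contains all points of offset $1$. Each frame interval and each link contains two consecutive points with offsets $0$ and $1$, so Lemma~\ref{lem:tracks} applies.

Suppose that $v$ has $t$ pairwise disjoint neighbours. All but the first and the last lie in the interior of $v$, so these $t-2$ intervals are translated patterns. Patterns of different rounds are at least $2M-4q-1>M$ apart on the line. So all $t-2$ come from one round, which is impossible.
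\end{proof}

For $t\ge4$, let $G_t$ be the graph built from five lists, in this order: the left stoppers, the $y$-tests, the links, the $x$-tests and the right stoppers. Each list is cut into as few rounds of at most $t-3$ patterns as possible.

\subsection{Proofs}

\subsubsection{Hitting sets and geodetic sets}

\begin{lemma}\label{lem:equiv}
If $\eta$ is the least size of a hitting set, then $\gn(G_t)=2q+2+\eta$. Moreover, a geodetic set $S$ yields in polynomial time a hitting set of size at most $|S|-2q-2$.
\end{lemma}

\begin{proof}
Given a hitting set $H$, take the markers, the stoppers and the links of $H$. By Lemma~\ref{lem:frame}, only the tests remain to be covered. Let $J\in\X$, and let $p\in H$ have $x(p)\in J$. The test of $J$ contains a point $a$ of offset $2x(p)$, and the point $a+1$. The first is on the right track of the link of $p$, and the second is on the left track of a right stopper. So the test contains a witness.

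Conversely, let $S$ be geodetic. It contains the $2q+2$ markers and stoppers. To each other vertex $u\in S$, associate the element $x^{-1}(i)$ if $r(u)$ has slot $i>0$, and the element $y^{-1}(i)$ if $l(u)$ has slot $-i<0$. Both rules apply only to links, and for links they agree. So the set $H$ of associated elements has size at most $|S|-2q-2$.

Let $v$ be the test of $J\in\X$. If $v\in S$, its associated element hits $J$. Otherwise, $v$ meets the right track of some $u\in S$, so $r(u)\le r(v)$ and the slot of $r(u)$ lies in $J$. This slot is positive, so $u$ is neither a marker nor a left stopper. The right stoppers lie to the right of $v$, so $u$ is not one of them either. Hence $u$ has an associated element, and this element hits $J$.
\end{proof}

\subsubsection{Completion of the proof of Theorem~\ref{thm:interval}}

Let $F$ be a graph of order $m$ and maximum degree at most $3$, with no isolated vertex, and let $\tau$ be its vertex cover number. Subdivide each edge twice to get $F'$. As is well known, $F'$ has vertex cover number $\tau+|E(F)|$, and a cover of $F'$ of size $k+|E(F)|$ is easily converted into a cover of $F$ of size at most $k$.

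At each original vertex, colour two incident edges of $F'$ red, or one if the degree is one. Colour all other edges blue. Each colour class is a disjoint union of paths. So we can number $P=V(F')$ by $x$ so that the ends of each red edge are consecutive, and by $y$ so that the ends of each blue edge are consecutive. Let $\X$ and $\Y$ be these pairs of consecutive numbers. The hitting sets are exactly the vertex covers of $F'$, and $q\le4m$. By Lemma~\ref{lem:equiv},
\[
\gn(G_t)=2q+2+|E(F)|+\tau .
\]

We have $m\le2|E(F)|\le6\tau$, so $2q+2+|E(F)|=O(\tau)$. The reduction is therefore an L-reduction. With $t=4$, Lemma~\ref{lem:frame} and \ref{f:vc} give Theorem~\ref{thm:interval}(a). This also completes the proof of Theorem~\ref{thm:more}(b).

There are $O(m)$ patterns and $O(1+m/t)$ rounds, so $G_t$ has $n=O(m+m^2/t)$ vertices, with an absolute hidden constant. Thus $\sqrt{tn}=O(m)$ whenever $4\le t\le m$. If instead $t$ is so large that each list forms one round, then $n=O(m)$ and $N\le12M+1$, so the diameter is at most $1+\lceil N/M\rceil\le14$. Now Theorem~\ref{thm:interval}(c) follows from \ref{f:vc}. \qed

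\subsubsection{Parameterization by the geodetic number}

A two-order instance is \emph{$k$-zoned} if each of $\X$ and $\Y$ has $k$ designated pairwise disjoint members, called \emph{zones}. The proof of the next lemma is a variant of grid tiling with inequalities~\cite{book}; see~\cite{BM,DFRS} for closely related statements.

\begin{lemma}\label{lem:zoned}
Deciding whether a $k$-zoned instance has a hitting set of size at most $k$ is W[1]-hard with parameter $k$.
\end{lemma}

\begin{proof}
Let $(F,\kappa)$ be an instance of \textsc{Clique}, where $V(F)=\{1,\dots,\nu\}$ and no vertex is isolated. The set $P$ is the disjoint union of $k=\kappa^2+4\kappa$ \emph{groups}, whose elements are ordered pairs of values. For distinct $i,j\in\{1,\dots,\kappa\}$, the group $P_{i,j}$ consists of all $(\alpha,\alpha')$ with $\alpha\alpha'\in E(F)$. For $i\in\{1,\dots,\kappa\}$, each of the groups $P_{i,i}$, $P_{i,0}$, $P_{i,\kappa+1}$, $P_{0,i}$ and $P_{\kappa+1,i}$ consists of all pairs $(\alpha,\alpha)$.

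For $1\le i\le\kappa$, define
\begin{align*}
\text{the $x$-chains}\quad&(P_{i,0},P_{i,1},\dots,P_{i,\kappa+1})\quad\text{and}\quad(P_{\kappa+1,i},P_{0,i}),\\
\text{the $y$-chains}\quad&(P_{0,i},P_{1,i},\dots,P_{\kappa+1,i})\quad\text{and}\quad(P_{i,\kappa+1},P_{i,0}).
\end{align*}
The order $x$ lists the $x$-chains one after another, group by group, with each group sorted by increasing first value. The groups are the zones of $\X$. For consecutive groups $Q,Q'$ of an $x$-chain and $1\le\gamma\le\nu$, we also put in $\X$ the interval formed by the elements of $Q$ with first value at least $\gamma$ and the elements of $Q'$ with first value less than $\gamma$. Define $y$ and $\Y$ in the same way, using the $y$-chains and second values.

A set of size at most $k$ is hitting exactly when it has one element in each group, its first values do not increase along any $x$-chain, and its second values do not increase along any $y$-chain. The short chains then force equality along the long ones. So row $i$ has a common first value $\alpha_i$, and column $j$ has a common second value $\alpha'_j$. The groups $P_{i,i}$ force $\alpha_i=\alpha'_i$, and the groups $P_{i,j}$ force $\alpha_1,\dots,\alpha_\kappa$ to be pairwise adjacent. Conversely, any clique of size $\kappa$ gives such a set. We conclude by \ref{f:clique}.
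\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}(a)]
Take a $k$-zoned instance. We use no stoppers, and we make $3k+3$ copies of each test. Place one pattern per round, in this order: the $y$-tests of zones, the other $y$-tests, the links, the other $x$-tests, and the $x$-tests of zones. The resulting graph $G$ is $K_{1,4}$-free by Lemma~\ref{lem:frame}. By Lemma~\ref{lem:zoned}, it suffices to show that $\gn(G)\le3k+2$ if and only if there is a hitting set of size at most $k$.

Given such a hitting set $H$, take the markers and, for each $p\in H$, three vertices: the link of $p$, the frame interval with left end $2\rho M+2x(p)+1$, and the frame interval with right end $2M-2y(p)$. These frame intervals do the work of the stoppers in the proof of Lemma~\ref{lem:equiv}, so the set is geodetic.

Conversely, let $S$ be geodetic with $|S|\le3k+2$. For each test, fix a copy outside $S$. Let $X_1,\dots,X_k$ be the zones of $\X$ and $Y_1,\dots,Y_k$ those of $\Y$. The fixed copy for $X_i$ contains a witness, given by the right track of some $e_i\in S$ and the left track of some $e'_i\in S$. Then $r(e_i)<l(e'_i)$, and both of these points have slots in $X_i$. Moreover, $e'_i$ begins after the fixed copy does, and hence after all $x$-tests other than those of zones. So $e'_i$ is a frame interval or a copy of the test of $X_i$, and both of its ends have slots in $X_i$.

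Symmetrically, there are distinct $f_i,f'_i\in S$ such that $l(f_i)$ and both ends of $f'_i$ have slots in $-Y_i$. Comparing slots shows that the markers, the $e'_i$ and the $f'_i$ are $2k+2$ distinct vertices, none of which is an $e_j$ or an $f_j$. The $e_j$ are $k$ distinct vertices, and so are the $f_j$. As $|S|\le3k+2$, we get $\{e_1,\dots,e_k\}=\{f_1,\dots,f_k\}$, and $S$ has no further vertices. Each $e_j$ thus has its left end in a negative slot and its right end in a positive slot, so it is a link. Let $H$ be the set of the corresponding $k$ elements.

The set $H$ hits every zone. For any other $J\in\X$, the fixed copy of its test meets the right track of some $u\in S$. The slot of $r(u)$ is positive, so $u$ is neither a marker nor an $f'_i$. The vertices $e'_i$ lie to the right of this copy, so $u$ is not one of them. Hence $u$ is one of the links, and $H$ hits $J$. The same argument applies to $\Y$.
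\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under the ETH, the best possible exponent in the running time for \MGS{} is $\Theta(2^w/\sqrt w)$ on chordal graphs, $\Theta(\sqrt{tn})$ on $K_{1,t}$-free interval graphs with $t\ge4$, and $\Theta(n)$ on interval graphs. On interval graphs, the problem is also APX-complete, and W[1]-hard in the solution size.

Of the questions raised in~\cite{source} about this problem on interval and chordal graphs, one remains: is there a constant-factor approximation on chordal graphs? Our rounding relies on the linear order of the tracks, and we do not know how to extend it to branching clique trees. We have made no attempt to optimize the ratio $15$, and the best ratio on interval graphs is open.

Finally, brute force finds a geodetic set of size $k$ in time $n^{O(k)}$, while our reduction from \textsc{Clique} squares the parameter. Can time $f(k)n^{o(k)}$ be excluded on interval graphs?

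\end{document}
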